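\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\G}{\mathfrak g}
\newcommand{\K}{\mathfrak k}
\newcommand{\M}{\mathfrak m}
\newcommand{\T}{\mathfrak t}
\newcommand{\Pp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\curl}{\mathrm{curl}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\title{The signature of the Ricci curvature of left-invariant Riemannian metrics on simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
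Let $G$ be a compact simple Lie group. By a theorem of Bochner, the Ricci operator of a left-invariant Riemannian metric on $G$ has at least one positive eigenvalue. We show that, when $\dim G>3$, this is the only restriction on its signature. In particular, $G$ has left-invariant metrics with nonnegative Ricci curvature of any nonzero rank. The proof constructs a metric with Ricci curvature of rank one by shrinking a principal three-dimensional subgroup, and shows that all the other signatures occur near this metric. We deduce that every indefinite signature occurs on a noncompact simple Lie group whose maximal compact subalgebra is simple of dimension greater than $3$. For $SL(m,\R)$, $m\ge5$, and the split forms of $E_6$, $E_7$, $E_8$, we decide all the signatures but one.
\end{abstract}

\section{Introduction}\label{section1}

The theorems of Myers and Bochner show that the sign of the Ricci curvature restricts the topology and the symmetries of a manifold. For a left-invariant metric on a Lie group, the Ricci curvature has the same signature at every point, and one can ask for the full list of restrictions that the group imposes on this signature. The following problem, which goes back to Milnor \cite{M}, is the starting point of \cite{DBW}.

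\begin{problem}\label{p}
Given a connected Lie group with Lie algebra $\G$, find the set $\Sigma(\G)$ of the Ricci signatures of its left-invariant Riemannian metrics.
\end{problem}

It was solved in dimension $3$ by Milnor \cite{M} and in dimension $4$ by Kremlev and Nikonorov \cite{KN}. Djiadeu Ngaha, Boucetta and Wouafo Kamga \cite{DBW} studied nilpotent groups and conjectured a formula for $\Sigma(\G)$, which Arroyo and Lafuente \cite{AL} corrected and proved. As pointed out in \cite{AL}, the only semisimple algebras for which $\Sigma(\G)$ was known are $\mathfrak{su}(2)$ and $\mathfrak{sl}(2,\R)$. Work on the others has concentrated on the negative definite signature. It occurs on $SL(m,\R)$ for $m\geq3$ \cite{LD} and on most split and complex simple groups \cite{DLM}. Deng and Li \cite{DL} recently showed that it occurs on every quasi-split semisimple algebra except $\mathfrak{sl}(2,\R)$ and $\mathfrak{sl}(2,\mathbb C)$. In this paper, we solve Problem \ref{p} for all compact simple Lie groups, and we obtain a large part of the answer for the noncompact ones.

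Throughout, $n=\dim\G$. A \emph{signature} is a triple $(s^-,s^0,s^+)$ of nonnegative integers with sum $n$, which count the negative, zero and positive eigenvalues. Our first main result is the following.

\begin{theorem}\label{main}
Let $\G$ be a compact simple Lie algebra other than $\mathfrak{su}(2)$. Then
\[
\Sigma(\G)=\{(s^-,s^0,s^+):\ s^+\ge1\}.
\]
\end{theorem}

The exception is necessary, since $\Sigma(\mathfrak{su}(2))=\{(0,0,3),(0,2,1),(2,0,1)\}$ by \cite{M}. The extreme case of Theorem \ref{main} is the signature $(0,n-1,1)$, and we will derive all the others from it. It cannot be approached through nilpotent degenerations in the obvious way, because the Ricci operator of a nonabelian nilpotent group has at least two negative eigenvalues \cite[Corollary 1]{DBW}.

A noncompact simple Lie group has exponential volume growth, so Bishop's inequality forces $s^-\ge1$. To state our second result, let $\hat\K$ be a maximal compact subalgebra of $\G$. Denote by $c(\G)$ the dimension of the center of $\hat\K$ plus the number of its simple ideals, each ideal isomorphic to $\mathfrak{su}(2)$ being counted three times. By Cartan's list, $c(\G)\le12$.

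\begin{theorem}\label{main2}
Let $\G$ be a noncompact simple Lie algebra other than $\mathfrak{sl}(2,\R)$. Then $\Sigma(\G)$ contains every signature with $s^-\ge1$ and $s^+\ge c(\G)$. In particular, if $\hat\K$ is simple and $\dim\hat\K>3$, then $\Sigma(\G)$ contains every signature with $s^-\ge1$ and $s^+\ge1$.
\end{theorem}

The last assertion applies, for instance, to all complex simple Lie algebras of rank at least $2$. Our third result concerns the signatures with $s^+=0$. Its case $k=n$ is contained in \cite{DL}.

\begin{theorem}\label{main3}
Let $\G$ be a split simple Lie algebra of rank at least $2$. Then $(k,n-k,0)\in\Sigma(\G)$ for $2\le k\le n$.
\end{theorem}

\begin{corollary}\label{coo}
Let $\G$ be $\mathfrak{sl}(m,\R)$ with $m\ge5$, or the split form of $E_6$, $E_7$ or $E_8$. A signature other than $(1,n-1,0)$ belongs to $\Sigma(\G)$ if and only if $s^-\ge1$.
\end{corollary}

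We do not decide whether $(1,n-1,0)$ occurs on these algebras.

Several tools come from earlier work. The reduction of the Ricci curvature to a Schur complement, and the idea of obtaining many signatures from one degenerate metric by the inverse function theorem, come from \cite{DBW} and were developed in \cite{AL}. Shrinking a subgroup is the canonical variation \cite[Chapter 9]{B}, whose role in the prescribed Ricci curvature problem is studied in \cite{PZ}. Deng and Li \cite{DL} shrink a torus and break its symmetry at the same order, as we do with the tensor $h$ below. The new ingredient is a non-invariant connection along a principal $SU(2)$, the fibre carrying one of Milnor's metrics with Ricci curvature of rank one. The connection allows the one positive direction of the fibre to absorb all the positive curvature of the base. It also removes the degeneracy that excludes $\mathfrak{su}(2)$ itself from Theorem \ref{main}.

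The paper is organized as follows. In Section \ref{section2}, we prove a perturbation lemma and compute the limit of the Ricci curvature when a subalgebra shrinks. Section \ref{section3} contains the proof of Theorem \ref{main}, and Section \ref{section4} the proofs of Theorems \ref{main2} and \ref{main3}. A table at the end collects the results.

\section{Reduction of the Ricci curvature along a shrinking subalgebra}\label{section2}

\subsection{Preliminaries}

Let $\G$ be a unimodular Lie algebra with Killing form $B$, let $g=\langle\,,\rangle$ be a Euclidean product on $\G$, and let $(E_i)$ be an orthonormal basis. Then \cite[Chapter 7]{B}
\begin{align}
\ric(u,u)&=-\frac12\sum_i|[u,E_i]|^2+\frac14\sum_{i,j}\langle[E_i,E_j],u\rangle^2-\frac12B(u,u),\label{ric}\\
\scal&=-\frac14\sum_{i,j}|[E_i,E_j]|^2-\frac12\sum_iB(E_i,E_i).\label{scal}
\end{align}
Viewed as a function of $g^{-1}\in S^2\G$, the scalar curvature has differential $\ric\in S^2\G^*$. We write $\varphi\varphi'$ for the symmetric product of two linear forms, so that $\varphi^2=\varphi\otimes\varphi$.

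Let $\Gamma$ be a group generated by commuting linear involutions of a vector space $V$. For an invariant subspace $N\subset V$, denote by $\mathcal S(N)$ the space of $\Gamma$-invariant symmetric bilinear forms on $N$.

\begin{definition}
A smooth map $R:P\to\mathcal S(V)$, defined on a manifold $P$, is \emph{regular} at $p$ if, for $N=\ker R(p)$, the map $v\mapsto dR_p(v)|_{N\times N}$ is onto $\mathcal S(N)$. If $\Gamma\subset\mathrm{Aut}(\G)$, a $\Gamma$-invariant metric is \emph{regular} if the map $\ric$, restricted to the $\Gamma$-invariant metrics, is regular at this metric.
\end{definition}

Regularity is unchanged by a $\Gamma$-equivariant change of frame depending smoothly on $p$.

\begin{lemma}\label{pert}
Let $R_\tau:P\to\mathcal S(V)$ be smooth in $(\tau,p)$ near $(0,p_0)$. Suppose that $R_0$ is regular at $p_0$, where it has signature $(a^-,a^0,a^+)$. Then, for small $\tau$, the map $R_\tau$ is regular at some point where it has this same signature, and it takes every signature with $s^-\ge a^-$ and $s^+\ge a^+$.
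\end{lemma}

\begin{proof}
Write $V=U\oplus N$, with $N=\ker R_0(p_0)$ and $U$ invariant. Near $(0,p_0)$ the restriction $R_\tau|_U$ is nondegenerate. The signature of $R_\tau$ is the sum of $(a^-,0,a^+)$ and the signature of the Schur complement $\Phi_\tau\in\mathcal S(N)$ of $R_\tau|_U$. At a zero of $\Phi_\tau$, the projection along $U$ identifies $\ker R_\tau$ with $N$, and $d\Phi_\tau$ with the restriction of $dR_\tau$ to this kernel. So regularity at such a point means that $\Phi_\tau$ is a submersion there. By the implicit function theorem, $\Phi_\tau$ has, for small $\tau$, a zero near $p_0$ at which it is a submersion. Its image then contains a neighbourhood of $0$ in $\mathcal S(N)$. This neighbourhood contains forms of every signature, for example forms that are diagonal in a basis of common eigenvectors of $\Gamma$.
\end{proof}

\subsection{Shrinking a subalgebra}

Let $\G=\K\oplus\M$, where $\K$ is a unimodular subalgebra and $[\K,\M]\subset\M$. Take $\tau>0$, Euclidean products $b$ on $\K$ and $x$ on $\M$, and a linear map $A:\M\to\K$. Put $\tilde Y=Y+AY$, and define a metric $g$ by
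\begin{equation}\label{metric}
g(H,H')=\tau\, b(H,H'),\qquad g(H,\tilde Y)=0,\qquad g(\tilde Y,\tilde Z)=x(Y,Z),
\end{equation}
for $H,H'\in\K$ and $Y,Z\in\M$. We always read its Ricci curvature as a form on $\K\oplus\M$ through $Y\mapsto\tilde Y$.

Let $(e_a)$ and $(Y_i)$ be orthonormal bases for $b$ and $x$, and put $\rho_a=\ad_{e_a}|_\M$. Formula \eqref{scal} in the basis $(\tau^{-1/2}e_a,\tilde Y_i)$ gives
\begin{equation}\label{expand}
\scal=\tau^{-1}\big(\scal_\K(b)-D(b,x)\big)+S_0(b,A,x)+\tau S_1(b,A,x),
\end{equation}
where $S_1$ does not depend on $\tau$, $D=\frac12\sum_a\big(|\rho_a|_x^2+\tr\rho_a^2\big)$, and
\[
S_0=-\frac12\sum_{a,i}\big|[e_a,AY_i]-A[e_a,Y_i]\big|_b^2-\frac14\sum_{i,j}\big|[\tilde Y_i,\tilde Y_j]_\M\big|_x^2-\frac12\sum_iB(\tilde Y_i,\tilde Y_i).
\]
Since $g^{-1}=\tau^{-1}b^{-1}+\sum\tilde Y_i\otimes\tilde Y_i$, the three blocks of the Ricci curvature are given by
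\begin{equation}\label{blocks}
\ric|_{\K}=\tau\,\partial_{b^{-1}}\scal,\qquad
2\sum_i\ric(A'Y_i,\tilde Y_i)=\partial_A\scal\,(A'),\qquad
\ric|_{\M}=\partial_{x^{-1}}\scal .
\end{equation}
Put $r_0(x)=\partial_{x^{-1}}S_0(b,0,x)$. Explicitly, with norms taken for $x$,
\begin{equation}\label{r0}
r_0(x)(Y,Y)=-\frac12\sum_i|[Y,Y_i]_\M|^2+\frac14\sum_{i,j}x([Y_i,Y_j]_\M,Y)^2-\frac12B(Y,Y).
\end{equation}
We also have $-\partial_{x^{-1}}D=\frac12\sum_ax([\rho_a,\rho_a^*]\,\cdot,\cdot)$, where the adjoint is taken for $x$.

Suppose now that $x=x_0+\tau h$, and that the $\rho_a$ are all skew-symmetric ($\epsilon=-1$) or all symmetric ($\epsilon=1$) for $x_0$. We use $x_0$ to identify symmetric forms with operators. Then $\rho_a^*=\epsilon(\rho_a+\tau[\rho_a,h])+O(\tau^2)$, so
\begin{equation}\label{L}
\ric|_\M=Lh+\partial_{x^{-1}}S_0(b,A,x_0)+O(\tau),\qquad Lh=\frac\epsilon2\sum_a[\rho_a,[\rho_a,h]].
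\end{equation}
Here and below, $O(\tau^k)$ stands for $\tau^k$ times a function that is smooth in all the variables near $\tau=0$. In particular, $\ric$ extends smoothly to $\tau=0$.

When $\K$ is compact semisimple, let $\Av$ denote the average of a form on $\M$ over the corresponding compact group. Let $d$ be the differential of the complex of cochains of $\K$ with values in $\M^*$. Thus
\[
d\alpha(H,H')=H\alpha(H')-H'\alpha(H)-\alpha([H,H']).
\]
Norms and the adjoint $d^*$ are taken for $b$ and $x_0$, with $|\omega|^2=\sum_{a<c}|\omega(e_a,e_c)|^2$ for a $2$-cochain. The following lemma is the key computation.

\begin{lemma}\label{key}
Let $\K$ be compact semisimple, $x_0$ be $\K$-invariant and $x=x_0+\tau h$. Define a $1$-cochain by $\alpha(H)=b(H,A\,\cdot)$, and put
\[
q=-\tfrac12|d\alpha|^2+\langle\alpha\circ\Ric_\K,\alpha\rangle,\qquad
J=-\tfrac12d^*d\alpha+\alpha\circ\Ric_\K ,
\]
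where $\Ric_\K$ is the Ricci operator of $(\K,b)$. Then:
\begin{enumerate}
\item[$(i)$] $\ric|_\K=\ric_\K(b)+\tau\,\partial_{b^{-1}}q+O(\tau^2)$, the derivative being taken with $A$ fixed.
\item[$(ii)$] $\ric(H,\tilde Y)=J(H)(Y)+O(\tau)$.
\item[$(iii)$] $\ric|_\M=Lh+r+O(\tau)$. The image of $L$ is $\ker\Av$. The form $r$ does not depend on $h$, equals $r_0(x_0)$ when $A=0$, and satisfies
\[
\Av\,r=r_0(x_0)+\Av\Big(-\frac12\sum_{a<c}d\alpha(e_a,e_c)^2+\sum_{a,c}\ric_\K(e_a,e_c)\,\alpha(e_a)\alpha(e_c)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{q}
S_0(b,A,x_0)=S_0(b,0,x_0)+q.
\end{equation}
Write $AY=\sum_a\langle\xi_a,Y\rangle e_a$, so that $\xi_a\in\M$ is dual to $\alpha(e_a)$. Write also $[e_a,e_c]=\sum_kC_{ac}^ke_k$. We have
\begin{gather*}
[\tilde Y_i,\tilde Y_j]_\M=[Y_i,Y_j]_\M+[AY_i,Y_j]-[AY_j,Y_i],\\
B(H,Y)=-\sum_j\langle[Y,Y_j]_\M,[H,Y_j]\rangle,\qquad B(H,H)=B_\K(H,H)-\sum_j|[H,Y_j]|^2 .
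\end{gather*}
After substitution in $S_0$, the terms linear in $A$ cancel, and the quadratic terms are
\[
-\frac12\sum_{a,c}\Big|\rho_a\xi_c+\sum_kC_{ak}^c\xi_k\Big|^2+\frac12\sum_{a,c}\Big(\langle\rho_a\xi_c,\rho_c\xi_a\rangle-B_\K(e_a,e_c)\langle\xi_a,\xi_c\rangle\Big).
\]
Subtract from this
\[
-\frac12|d\alpha|^2=-\frac14\sum_{a,c}\Big|\rho_a\xi_c-\rho_c\xi_a-\sum_kC_{ac}^k\xi_k\Big|^2 .
\]
All the terms containing the $\rho_a$ cancel, since these operators are skew-symmetric. There remains
\[
-\frac12\sum_{a,c}\Big|\sum_kC_{ak}^c\xi_k\Big|^2+\frac14\sum_{a,c}\Big|\sum_kC_{ac}^k\xi_k\Big|^2-\frac12\sum_{a,c}B_\K(e_a,e_c)\langle\xi_a,\xi_c\rangle,
\]
which equals $\sum\ric_\K(e_a,e_c)\langle\xi_a,\xi_c\rangle$ by \eqref{ric}. This proves \eqref{q}.

The function $D$ is the sum of the squared norms of the symmetric parts of the $\rho_a$, so $D(b,x_0+\tau h)=O(\tau^2)$. Moreover, $S_0(b,0,x_0)$ does not depend on $b$. Hence $(i)$ and $(ii)$ follow from \eqref{expand}, \eqref{blocks} and \eqref{q}.

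For $(iii)$, we use \eqref{L}. The operator $L$ is symmetric and nonnegative, and its kernel consists of the invariant forms. Its image is therefore $\ker\Av$. The form $\Av\,r$ is the differential of $S_0$ restricted to the invariant metrics $x_0$. It is given by the stated formula, because \eqref{q} holds for all these metrics and $q$ is linear in $x_0^{-1}$.
\end{proof}

\section{Ricci curvature of rank one and a proof of Theorem \ref{main}}\label{section3}

In this section, $\G$ is compact simple of rank at least $2$, $Q=-B$, and $\T$ is a Cartan subalgebra. We fix an involutive automorphism $\sigma$ equal to $-1$ on $\T$, for instance a Chevalley involution, and we take $\Gamma=\{1,\sigma\}$. We will prove the following.

\begin{proposition}\label{rankone}
There is a regular $\sigma$-invariant metric on $\G$ with Ricci signature $(0,n-1,1)$.
\end{proposition}

\subsection{The principal subalgebra and the metric on the base}

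The involution $\sigma$ acts as a reflection on each real root plane. So we can choose a principal three-dimensional subalgebra $\K=\mathrm{span}(f_1,f_2,f_3)$, with $f_1\in\T$ regular and $f_2$ a sum of $\sigma$-fixed vectors of the simple root planes. It satisfies
\[
[f_1,f_2]=f_3,\quad[f_2,f_3]=f_1,\quad[f_3,f_1]=f_2,\qquad
\sigma f_1=-f_1,\quad\sigma f_2=f_2,\quad\sigma f_3=-f_3 .
\]
Let $\M$ be the $Q$-orthogonal of $\K$. By Kostant's theorem \cite{Ko}, $\M$ is a sum of absolutely irreducible $\K$-modules $V_i$ of dimension $2j_i+1$, where the $j_i$ are the exponents of $\G$ other than $1$. Thus $j_i\ge2$. The $j_i$ are distinct, except for $\G=\mathfrak{so}(2\ell)$ with $\ell$ even, where $\ell-1$ occurs twice. Each irreducible submodule of $\M$ is generated by a vector of $\T$, hence is $\sigma$-stable.

We write $f_a$ also for the action of $f_a$ on $\M^*$. The Casimir operator $C=-(f_1^2+f_2^2+f_3^2)$ equals $j_i(j_i+1)\ge6$ on $V_i^*$. Put $\T'=\ker f_1\subset\M^*$. This space meets each $V_i^*$ in a line $\R v_i$, and $\sigma=-1$ on it.

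\begin{lemma}\label{base}
There are a smooth family $x_0(\lambda)$ of $\K$-invariant and $\sigma$-invariant metrics on $\M$, a value $\lambda_0$, and a nonzero $\psi_0\in\T'$ with the following property. The map
\[
W(\lambda,\psi)=r_0(x_0(\lambda))-\tfrac12\Av\big((C(C-2)\psi)\,\psi\big),\qquad\psi\in\T',
\]
with values in the $\K$-invariant symmetric forms on $\M$, vanishes and is a submersion at $(\lambda_0,\psi_0)$.
\end{lemma}

\begin{proof}
Suppose first that the $j_i$ are distinct, and take the constant family $x_0=Q|_\M$. By \eqref{r0},
\[
r_0(Y,Y)=\frac12Q(Y,Y)-\frac14\sum_i|[Y,Y_i]_\M|^2\ge\frac14Q(Y,Y).
\]
The forms $\Av(v_i^2)$ are a basis of the invariant forms, and $r_0=\sum\kappa_i\Av(v_i^2)$ with $\kappa_i>0$. For $\psi=\sum t_iv_i$, the coordinates of $W$ are $\kappa_i-\frac12C_i(C_i-2)t_i^2$, where $C_i=j_i(j_i+1)$. The result follows in this case.

Suppose now that $\G=\mathfrak{so}(2\ell)$ with $\ell\ge4$ even. Then $\K$ is principal in a subalgebra $\G_1\cong\mathfrak{so}(2\ell-1)$, and $\M=\M_1\oplus V'$ with $\M_1=\M\cap\G_1$ and $V'=\G_1^\perp$. The module $V'$ is irreducible. The summands $V_i$ of $\M_1$ are pairwise inequivalent, and exactly one of them, $V''$, is equivalent to $V'$. Let $v'$ and $v''$ be the corresponding vectors of $\T'$.

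Take $x_0(\lambda)=Q|_{\M_1}+\lambda Q|_{V'}$. As $(\G,\G_1)$ is a symmetric pair, $r_0(\M_1,V')=0$. Let $(Z_k)$ be a $Q$-orthonormal basis of $\M_1$. By irreducibility, $\sum_k|[Z_k,Y]|_Q^2=\lambda_0Q(Y,Y)$ on $V'$ for some $\lambda_0>0$. With norms taken for $Q$, formula \eqref{r0} gives
\begin{align*}
r_0(Y,Y)&=\frac12\Big(1-\frac{\lambda_0}\lambda\Big)Q(Y,Y),&&Y\in V',\\
r_0(Y,Y)&=\frac12\big|\ad_Y|_{\G_1}\big|^2-\frac14\sum_k|[Y,Z_k]_\M|^2+\frac1{4\lambda^2}\big|\ad_Y|_{V'}\big|^2,&&Y\in\M_1 .
\end{align*}
The second form is positive definite. So, as in the first case, $W(\lambda_0,\psi_0)=0$ for some $\psi_0=\sum_{V_i\subset\M_1}t_iv_i$ with all $t_i\ne0$. The invariant forms are spanned by these $\Av(v_i^2)$, by $\Av(v'v'')$ and by $\Av(v'^2)$. Varying the $t_i$ gives the first ones, and varying $\psi$ along $v'$ gives $\Av(v'v'')$. The derivative in $\lambda$ has a nonzero component on $\Av(v'^2)$. Hence $W$ is a submersion.
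\end{proof}

\subsection{The limit equations}

We consider the metrics \eqref{metric} with $A$ commuting with $\sigma$, with $x=x_0(\lambda)+\tau h$ for a $\sigma$-invariant $h$, and with $b$ diagonal in the basis $(f_a)$, of entries
\[
b_1=2+\tau s,\qquad b_2=1+\beta,\qquad b_3=1-\beta .
\]
These metrics are $\sigma$-invariant. Besides $\tau$, they depend on $p=(s,\beta,A,\lambda,h)$.

By \cite{M}, $\ric_\K(b)$ is diagonal, and $\ric_\K(f_1,f_1)=\big(b_1^2-(b_2-b_3)^2\big)/(2b_2b_3)$, together with its cyclic permutations. Hence
\[
\ric_\K(f_1,f_1)=2+O(\tau),\quad
\ric_\K(f_2,f_2)=-\frac{\tau sb_2}{2b_3}+O(\tau^2),\quad
\ric_\K(f_3,f_3)=-\frac{\tau sb_3}{2b_2}+O(\tau^2).
\]
Let $\Phi_\tau$ be the Schur complement
\[
\Phi_\tau=\ric-\frac{\ric(f_1,\cdot)^2}{\ric(f_1,f_1)}\qquad\text{on }\ \mathrm{span}(f_2,f_3)\oplus\M .
\]
It is $\sigma$-invariant, so $\Phi_\tau(f_2,f_3)=0$. Let $\Psi_\tau$ be the form obtained from $\Phi_\tau$ by dividing the two entries $\Phi_\tau(f_2,f_2)$ and $\Phi_\tau(f_3,f_3)$ by $\tau$.

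We have $\ric(f_1,f_a)=O(\tau)$ for $a=2,3$. So Lemma \ref{key} shows that $\Psi_\tau$ is smooth at $\tau=0$. Putting $J_a=J(f_a)$, the components of $\Psi_0$ are
\begin{gather*}
\Psi_{22}=-\frac{sb_2}{2b_3}-b_2^2\frac{\partial q}{\partial b_2},\qquad
\Psi_{33}=-\frac{sb_3}{2b_2}-b_3^2\frac{\partial q}{\partial b_3},\\
\Psi_0(f_2,\cdot)|_\M=J_2,\qquad\Psi_0(f_3,\cdot)|_\M=J_3,\qquad
\Psi_0|_\M=Lh+r-\tfrac12J_1^2 .
\end{gather*}
From now on $\tau=0$ in these expressions, so that $b_1=2$ and $\Ric_\K=\mathrm{diag}(1,0,0)$.

The variable $s$ appears only in $\Psi_{22}$ and $\Psi_{33}$, and it cancels in
\[
\Theta=\frac{\Psi_{22}}{b_2^2}-\frac{\Psi_{33}}{b_3^2}=-\frac{\partial q}{\partial\beta}\Big|_A .
\]
The variable $h$ appears only through $Lh$, which ranges over the $\sigma$-invariant elements of $\ker\Av$. Therefore $\Psi_0$ has a zero at which it is a submersion, provided that the same holds for
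\[
F(\beta,\alpha,\lambda)=\Big(J_2,\ J_3,\ \Theta,\ \Av\big(r-\tfrac12J_1^2\big)\Big).
\]
Here $\alpha$ is $\sigma$-invariant. Accordingly, $J_2$ takes its values in the $(+1)$-eigenspace of $\sigma$ in $\M^*$, and $J_3$ in the $(-1)$-eigenspace.

\begin{lemma}\label{F}
The map $F$ has a zero at which it is a submersion.
\end{lemma}

\begin{proof}
We identify a $1$-cochain $\alpha$ with the triple $\alpha_a=\alpha(f_a)$, and a $2$-cochain $\omega$ with the triple $(\omega(f_2,f_3),\omega(f_3,f_1),\omega(f_1,f_2))$. The differentials in degrees $0$, $1$ and $2$ become
\begin{gather*}
d\chi=(f_1\chi,f_2\chi,f_3\chi),\qquad d\omega=f_1\omega_1+f_2\omega_2+f_3\omega_3,\\
d\alpha=\curl\alpha:=(f_2\alpha_3-f_3\alpha_2-\alpha_1,\ f_3\alpha_1-f_1\alpha_3-\alpha_2,\ f_1\alpha_2-f_2\alpha_1-\alpha_3).
\end{gather*}
Put $\omega=\curl\alpha$ and $\eta_a=b_a\omega_a/(b_1b_2b_3)$, that is,
\begin{equation}\label{eta}
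\omega=\big((1-\beta^2)\eta_1,\ 2(1-\beta)\eta_2,\ 2(1+\beta)\eta_3\big).
\end{equation}
The operator $\curl$ is symmetric for the standard product on triples, so $(d^*d\alpha)_a=b_a(\curl\eta)_a$. Thus
\begin{gather}
J_1=\alpha_1-(\curl\eta)_1,\qquad J_a=-\tfrac12b_a(\curl\eta)_a\quad(a=2,3),\label{J}\\
q=-\frac{|\omega_1|^2}{2(1-\beta^2)}-\frac{|\omega_2|^2}{4(1-\beta)}-\frac{|\omega_3|^2}{4(1+\beta)}+\frac12|\alpha_1|^2.\label{qq}
\end{gather}
By Whitehead's lemma, $H^1(\K,\M^*)=0$. Hence $d^*d$ is a bijection of the space of coclosed $1$-cochains, which are the triples $\kappa$ with $\sum_af_a\kappa_a/b_a=0$. It commutes with $\sigma$.

\medskip
$\bullet$ \textbf{The linear map $\alpha\mapsto(J_2,J_3)$ is onto.}
Let $\sigma\kappa_2=\kappa_2$ and $\sigma\kappa_3=-\kappa_3$. The vector $f_2\kappa_2/b_2+f_3\kappa_3/b_3$ is fixed by $\sigma$. It is therefore orthogonal to $\T'=\ker f_1$, and so it lies in the image of $f_1$. Consequently $(\kappa_2,\kappa_3)$ extends to a $\sigma$-invariant coclosed cochain $\kappa$, and we can solve $-\frac12d^*d\alpha=\kappa$.

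\medskip
$\bullet$ \textbf{A family of solutions of $J_2=J_3=0$.}
For $\psi\in\T'$, the cochain $(2C\psi,0,0)$ is coclosed and $\sigma$-invariant. Let $\alpha(\beta,\psi)$ be the coclosed solution of $d^*d\alpha=(2C\psi,0,0)$. It is $\sigma$-invariant, smooth in $(\beta,\psi)$ and independent of $\lambda$. It satisfies
\begin{equation}\label{curleta}
\curl\eta=(C\psi,0,0),
\end{equation}
and so $J_2=J_3=0$. For $\varphi\in\T'$, the commutation relations give
\[
\curl(\varphi,0,0)=(-\varphi,f_3\varphi,-f_2\varphi),\qquad\curl(0,f_3\varphi,-f_2\varphi)=(C\varphi,0,0).
\]
It follows that, at $\beta=0$,
\[
\alpha=(2\psi,\ 2f_3C^{-1}\psi,\ -2f_2C^{-1}\psi),\quad
\eta=(0,f_3\psi,-f_2\psi),\quad\omega=2\eta,\quad J_1=(2-C)\psi .
\]
Since the $f_a$ annihilate averages, $\Av\big((f_2\psi)^2+(f_3\psi)^2\big)=\Av\big((C\psi)\psi\big)$. Lemma \ref{key}$(iii)$ then gives, at $\beta=0$,
\begin{align}
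\Av\big(r-\tfrac12J_1^2\big)&=r_0+\Av\Big(-(f_2\psi)^2-(f_3\psi)^2+2\psi^2-\tfrac12\big((C-2)\psi\big)^2\Big)\notag\\
&=r_0-\tfrac12\Av\big((C(C-2)\psi)\,\psi\big)=W(\lambda,\psi).\label{W}
\end{align}

\medskip
$\bullet$ \textbf{The function $\Theta$ on this family.}
The derivatives of $q$ in $\beta$ with $A$ fixed and with $\alpha$ fixed differ by $2\langle J,\alpha'\rangle$, where $\alpha'=(0,\alpha_2/b_2,-\alpha_3/b_3)$. This difference vanishes because $J_2=J_3=0$. By \eqref{eta} and \eqref{qq},
\[
\Theta=\beta|\eta_1|^2+|\eta_2|^2-|\eta_3|^2 .
\]
The isometry $\exp(\frac\pi2f_1)$ fixes $\psi$ and sends $f_2\psi$ to $f_3\psi$. Hence
\begin{equation}\label{theta0}
\Theta=0\quad\text{at }\beta=0,\text{ for all }\lambda\text{ and }\psi .
\end{equation}
We now differentiate in $\beta$ at $\beta=0$. By \eqref{curleta}, the derivative of $\eta$ is closed, so it equals $d\chi$ for some $\chi\in\M^*$. Put
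\[
\zeta=f_2f_3\psi=f_3f_2\psi,\qquad\Delta=-(f_1^2+2f_2^2+2f_3^2).
\]
The operator $\Delta$ is positive definite. Differentiating the identity $\sum f_a\omega_a=0$ and using \eqref{eta}, we get $\Delta\chi=-4\zeta$. Therefore
\begin{equation}\label{theta1}
\frac{\partial\Theta}{\partial\beta}=2\langle f_3\psi,f_2\chi\rangle+2\langle f_2\psi,f_3\chi\rangle=-4\langle\zeta,\chi\rangle=16\langle\zeta,\Delta^{-1}\zeta\rangle .
\end{equation}
Suppose that $\psi\ne0$. Since all $j_i\ge2$, the vector $(f_2+if_3)^2\psi=(f_2^2-f_3^2)\psi+2i\zeta$ is nonzero. It is an eigenvector of the real operator $f_1$ for the eigenvalue $-2i$, so it is not real. Thus $\zeta\neq0$, and \eqref{theta1} is positive.

\medskip
To conclude, consider the point $(0,\alpha(0,\psi_0),\lambda_0)$. It is a zero of $F$, by \eqref{W}, \eqref{theta0} and Lemma \ref{base}. The differential of $(J_2,J_3)$ is onto, and it vanishes on the directions tangent to our family. Among these directions, those of $(\lambda,\psi)$ leave $\Theta$ unchanged and give every variation of the last component of $F$. The direction of $\beta$ changes $\Theta$, by \eqref{theta1}. So $dF$ is onto.
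\end{proof}

\subsection{Proof of Proposition \ref{rankone} and Theorem \ref{main}}

\begin{proof}
By Lemma \ref{F}, $\Psi_0$ has a zero at which it is a submersion. By the implicit function theorem, so does $\Psi_\tau$ for small $\tau>0$, at a nearby point. Fix such a $\tau$. The map $\Phi_\tau$ differs from $\Psi_\tau$ by an invertible linear map of the target, so it also vanishes and is a submersion at this point. Since $\ric(f_1,f_1)>0$, the corresponding metric has Ricci signature $(0,n-1,1)$ and is regular. This proves Proposition \ref{rankone}.

Lemma \ref{pert}, applied to the constant family $R_\tau=\ric$, now shows that every signature with $s^+\ge1$ belongs to $\Sigma(\G)$. Conversely, by Bochner's theorem \cite[1.84]{B}, the Killing fields of a compact manifold with $\ric\le0$ are parallel, hence commute. This is impossible for the right-invariant vector fields of a compact simple Lie group. So $s^+\ge1$ always holds.
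\end{proof}

\section{Proof of Theorems \ref{main2} and \ref{main3}}\label{section4}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}
Let $\G=\hat\K\oplus\Pp$ be a Cartan decomposition, with Cartan involution $\iota$. Write $\hat\K=\mathfrak z\oplus\K$, where $\mathfrak z$ is the center and $\K=[\hat\K,\hat\K]$. We have $\K\ne0$, since $\G\neq\mathfrak{sl}(2,\R)$.

There is an involutive automorphism $\sigma$ of $\G$ that commutes with $\iota$ and equals $-1$ on a Cartan subalgebra of $\hat\K$. This is the real Chevalley involution of \cite{A}. Indeed, in the normal form given by the Vogan diagram \cite[Chapter VI]{Kn}, $\iota$ permutes up to sign the pairs $(X_\gamma,X_{-\gamma})$ of Chevalley generators. The involution $X_{\pm\gamma}\mapsto-X_{\mp\gamma}$ then commutes with $\iota$ and with the conjugation of the compact form. Note that $\sigma$ preserves each simple ideal $\K_i$ of $\K$. We take $\Gamma=\langle\sigma,\iota\rangle$.

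\medskip
$\bullet$ \textbf{The metric on $\K$.}
Give $\K_i$ a bi-invariant metric if $\K_i\cong\mathfrak{su}(2)$, and the metric of Proposition \ref{rankone} otherwise. Each of these metrics is regular. Their product $b_0$ has nonnegative Ricci curvature of rank $c(\G)-\dim\mathfrak z$.

We claim that $b_0$ is regular. Only the mixed blocks need to be checked. Let $\varphi\in\K_i^*$ and $\varphi'\in\K_j^*$ with $i\ne j$. The tensor $\varphi\varphi'$ is trace free and divergence free. So, by \cite[1.174]{B}, the variation of $\ric$ in this direction is half of its Lichnerowicz Laplacian. On a Riemannian product, this gives
\[
\tfrac12\big((\Delta_H\varphi)\varphi'+\varphi(\Delta_H\varphi')\big),
\]
where $\Delta_H$ is the Hodge Laplacian. A semisimple Lie algebra has no nonzero closed $1$-form, so $\Delta_H$ is positive definite on each $\K_i^*$. The variation is thus a $\sigma$-equivariant automorphism of $\K_i^*\otimes\K_j^*$, which proves the claim.

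\medskip
$\bullet$ \textbf{The metric on $\M=\mathfrak z\oplus\Pp$.}
Take $x_0=-B|_{\mathfrak z}+B|_\Pp$. Formula \eqref{r0} gives $r_0(\mathfrak z,\Pp)=0$ and
\[
r_0(Z,Z)=-\frac14B(Z,Z)\quad(Z\in\mathfrak z),\qquad
r_0(Y,Y)=-\frac12B(Y,Y)-\frac12\sum_k|[Z_k,Y]|^2\quad(Y\in\Pp),
\]
where $(Z_k)$ is an orthonormal basis of $\mathfrak z$. So $r_0$ is positive definite on $\mathfrak z$. As $\Pp$ is irreducible under $\hat\K$, we have $r_0|_\Pp=-\kappa B$ for some $\kappa>0$.

We need an eigenvector $u\in\Pp^*$ of $\sigma$ with the following two properties:
\begin{enumerate}
\item[(a)] $\Av(u^2)=\kappa B|_\Pp$.
\item[(b)] The map $u'\mapsto\Av(uu')$ sends the eigenspace containing $u$ onto the space of symmetric forms on $\Pp$ that are invariant under $\K$ and $\sigma$.
\end{enumerate}
If $\Pp$ is irreducible under $\K$, any suitably normalized eigenvector works. By Cartan's list, the only other case is $\G=\mathfrak{so}(2,m)$ with $m\ge3$, where $\K=\mathfrak{so}(m)$ and $\Pp=\R^2\otimes\R^m$. There we take for $\sigma$ the conjugation by $\mathrm{diag}(1,-1,1,-1,\dots)$. The forms invariant under $\K$ and $\sigma$ correspond to the diagonal $2\times2$ matrices. So a multiple of $\varepsilon_1\otimes\varepsilon_1+\varepsilon_2\otimes\varepsilon_2$ works, where the $\varepsilon_k$ are the standard coordinate forms.

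\medskip
$\bullet$ \textbf{Conclusion.}
Consider the metrics \eqref{metric} with $A=0$ and $x=x_0+\tau h$, where $b$ and $h$ are $\sigma$-invariant and $h$ is supported on $\Pp$. By Lemma \ref{key}, their Ricci curvature at $\tau=0$ is
\[
R_0(b,h)=\ric_\K(b)\oplus r_0|_{\mathfrak z}\oplus(Lh-\kappa B|_\Pp).
\]
By (a), there is an $h_0$ such that the last block of $R_0(b_0,h_0)$ equals $-u^2$. Then $R_0(b_0,h_0)$ has one negative eigenvalue and $c(\G)$ positive eigenvalues. Its kernel is $\ker\ric_\K(b_0)\oplus\ker u$, with $\ker u\subset\Pp$. A $\Gamma$-invariant form on this kernel has no mixed block, because of $\iota$.

Varying $b$ gives all the $\sigma$-invariant forms on the first summand. By (b), any $\sigma$-invariant form on $\Pp$ can be written as $Lh'+uu'$, and $uu'$ vanishes on $\ker u$. So varying $h$ gives all the $\sigma$-invariant forms on the second summand, without changing the first block. Hence $R_0$ is regular at $(b_0,h_0)$, and Lemma \ref{pert} completes the proof.
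\end{proof}

\subsection{Proof of Theorem \ref{main3} and Corollary \ref{coo}}

\begin{proof}
Here $\Gamma$ is trivial. Let $\mathfrak a$ be a split Cartan subalgebra. Choose root vectors $E_\gamma$ with $B(E_\gamma,E_{-\gamma})=1$, whose structure constants satisfy $N_{-\gamma,-\delta}=-N_{\gamma,\delta}$. Then $H_\gamma=[E_\gamma,E_{-\gamma}]$ is $B$-dual to $\gamma$, and $N_{\delta,\gamma-\delta}^2=N_{\gamma,-\delta}^2$.

Since the rank is at least $2$, we can choose $X\in\mathfrak a$, proportional to no $H_\gamma$, such that the numbers $\gamma(X)$ are pairwise distinct. In particular, they are nonzero. Let $\mathfrak a'$ be the $B$-orthogonal of $X$ in $\mathfrak a$, and let $H'_\gamma\neq0$ be the projection of $H_\gamma$ on $\mathfrak a'$. Take
\[
\K=\R X,\qquad\M=\mathfrak a'\oplus\bigoplus_\gamma\R E_\gamma,\qquad b(X,X)=1,\qquad A=0 .
\]
For a Euclidean product $y$ on $\mathfrak a'$, let $x_0(y)$ be the extension of $y$ for which the $E_\gamma$ are orthonormal and orthogonal to $\mathfrak a'$. Put $x=x_0(y)+\tau h$.

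The operator $\ad_X|_\M$ is symmetric for $x_0(y)$. So \eqref{ric} gives $\ric(X,\cdot)=-B(X,\cdot)+O(\tau)$. By \eqref{L}, the Ricci curvature at $\tau=0$ is
\[
R_0(y,h)=(-B|_{\R X})\oplus\big(Lh+r_0(x_0(y))\big).
\]
By the choice of $X$, the image of $L$ consists of the forms that vanish on $\mathfrak a'\times\mathfrak a'$ and on all the pairs $(E_\gamma,E_\gamma)$. Using $\sum_\gamma\gamma(H)^2=B(H,H)$, we get from \eqref{r0}
\[
r_0|_{\mathfrak a'}=-B+\frac14\,yB^{-1}y,\qquad
r_0(E_\gamma,E_\gamma)=-\frac12|H'_\gamma|_y^2-\frac14\sum_\delta N_{\gamma,\delta}^2<0,
\]
where $B$ is restricted to $\mathfrak a'$. The first expression vanishes at $y_0=2B$, and its differential there is the identity.

Define $u\in\M^*$ by $u(\mathfrak a')=0$ and $u(E_\gamma)=\sqrt{-r_0(E_\gamma,E_\gamma)}$, the right-hand side being evaluated at $y_0$. Then there is an $h_0$ with $Lh_0+r_0=-u^2$, and $R_0(y_0,h_0)$ has signature $(2,n-2,0)$.

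Varying $y$ gives any block on $\mathfrak a'\times\mathfrak a'$. Since all the $u(E_\gamma)$ are nonzero, a form on $\M$ that vanishes on $\mathfrak a'\times\mathfrak a'$ can be written as $Lh'+uu'$. So $R_0$ is regular at $(y_0,h_0)$. By Lemma \ref{pert}, every signature with $s^-\ge2$ belongs to $\Sigma(\G)$, which proves Theorem \ref{main3}.

For the algebras of Corollary \ref{coo}, $\hat\K$ is $\mathfrak{so}(m)$ with $m\geq 5$, $\mathfrak{sp}(4)$, $\mathfrak{su}(8)$ or $\mathfrak{so}(16)$. So $c(\G)=1$, and the corollary follows from Theorems \ref{main2} and \ref{main3} and the necessary condition $s^-\ge1$.
\end{proof}

The following table collects our results.

\begin{center}
\small
\begin{tabular}{|p{5.6cm}|p{4.4cm}|p{3.4cm}|}
\hline
Simple Lie algebra $\G$ & Realized signatures & Not decided here\\
\hline
compact, $\G\ne\mathfrak{su}(2)$ & exactly those with $s^+\ge1$ & none\\
\hline
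$\mathfrak{sl}(m,\R)$ $(m\ge5)$, $\mathfrak e_{6(6)}$, $\mathfrak e_{7(7)}$, $\mathfrak e_{8(8)}$ & $s^-\ge1$ and $s^-+s^+\ge2$ & $(1,n-1,0)$\\
\hline
complex of rank $\ge2$, $\mathfrak{sl}(m,\mathbb H)$ $(m\ge2)$, $\mathfrak{so}(m,1)$ $(m\ge5)$, $\mathfrak e_{6(-26)}$, $\mathfrak f_{4(-20)}$ & $s^-\ge1$ and $s^+\ge1$ & $s^-\geq1$ and $s^+=0$\\
\hline
other noncompact, $\G\ne\mathfrak{sl}(2,\R)$ & $s^-\ge1$ and $s^+\ge c(\G)$; also $s^-\geq2$ if $\G$ is split & the remaining ones with $s^-\ge1$\\
\hline
\end{tabular}

\medskip
\textbf{Table 1}: Ricci signatures on simple Lie groups of dimension greater than $3$.
\end{center}

\end{document}
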